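# Pseudo-gap and avalanches of weakly coupled amorphous solids in finite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stability arguments suggest that an amorphous solid under load depletes its weak spots and crackles at every stress. They do not give the exponents, which have been computed only in mean-field models. We solve an elasto-plastic model with the Eshelby kernel on a lattice of $N$ sites, in any dimension $d\ge2$, in the limit where the coupling $g$ vanishes and $g\ln N$ tends to an arbitrary constant. We prove that the density of excitations follows $P(x)\propto x^\theta$, with an explicit load-dependent $\theta$. We also obtain the full law of the avalanches. They are branching processes with branching ratio $1-N^{-\theta}$ and triggering distances distributed as $r^{-1-d\theta}$. Their sizes have exponent $\tau=3/2$ and cutoff $\sim N^{2\theta}$, with no tuning of the load.

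## I. Introduction

A slowly sheared foam deforms in jerks, and so does a strip of metallic glass. Each jerk starts from a small region that slips and sends a stress kick through the sample. The kick decays as $r^{-d}$, loading some directions and unloading others. What follows depends on the density $P(x)$ of regions that lie a stress $x$ away from instability.

Rosso, Sethna and Wyart [1] review the standard picture, developed in [2–4]. If $P(0)>0$, one slip triggers of order $\ln N$ others and the solid is unstable. One infers a *pseudo-gap* $P(x)\sim x^\theta$, and from it, avalanches that grow with $N$ throughout the solid phase. This argument treats the weak spots as independent, assumes the power law, and yields only $\theta>0$.

Values of $\theta$ come from simulations or from mean-field models, in which the kicks are redrawn at random at each slip [5]. Lin and Wyart [6] found $\theta=\pi^{-1}\arctan(\pi\mathcal A/v)$ for noise of amplitude $\mathcal A$ and drift $v$. Recent simulations support this mean-field description when avalanches stay small [7]. Less is known about the avalanches themselves. Parley and Sollich [8] list them as an open problem even in this mean-field model, and the mapping of avalanches to Poisson branching in [9] excludes systems with a pseudo-gap.

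Here we keep the lattice, the fixed kernel and all spatial correlations. We scale the coupling with the logarithm of the size, a device borrowed from other marginal problems [10,11]. The value of $\theta$ that we find is the small-amplitude limit of the formula of [6]. The new results are that it holds in finite dimension, with a proof, and the law of the avalanches, including their triggering distances. To our knowledge neither was known.

Section II defines the model and states the result. Section III explains the mechanism and sets up the proof. Sections IV–VI control the branching ratio, the plastic flow and the pseudo-gap in turn. Section VII completes the proof, and Section VIII lists open questions.

## II. System considered

### A. Elasto-plastic model

The sites form the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$. Let $|z|$ be the distance to the origin, with the convention $|0|=1$. If site $z$ has slipped $n_z$ times, the stress at load $\Sigma$ is
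$$\sigma_j=\Sigma+g\sum_z G(j-z)\,n_z .$$
For $z\neq0$ and neighbors $z,z'$, we assume
$$\Big|G(z)-\frac{\Omega(z/|z|)}{|z|^d}\Big|\le \frac C{|z|^{d+1}}+\frac CN,\qquad |G(z)-G(z')|\le \frac C{|z|^{d+1}}. \tag{1}$$
The angular function $\Omega\not\equiv0$ is Lipschitz with zero mean. Writing $\Omega_\pm$ for its positive and negative parts, we set
$$A=\frac1d\int\Omega_+=\frac1d\int\Omega_- ,$$
with integrals over the unit sphere. The two-dimensional Eshelby kernel $\cos4\phi/(\pi r^2)$ [12] has $A=1/\pi$.

Each site carries stress thresholds forming an independent Poisson process of density $\rho(\sigma)$. The function $\rho$ is Lipschitz and supported in $[0,\Sigma_*]$. Let $M_j$ be the largest stress that site $j$ has experienced, and let $y_j=M_j-\sigma_j$ be its *gap*. A threshold is *activated* when $M_j$ passes it. Each activated threshold causes one slip. Slips are executed one at a time, in order of activation, with ties broken by a fixed rule.

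The load rises from $-1$ to $\Sigma_*$ in steps $h=N^{-3}$. The slips that follow a step form an *avalanche*, which ends before the next step. A threshold activated by a load step is a *seed*. The probability that some step has two seeds is $O(1/N)$, so the loading is quasi-static.

An avalanche is a tree, since every slip but the seed is activated by the kick of a parent. We mark a link of length $r$ by $t=g\ln r^d$. Thresholds above $M_j$ are still Poisson, so the density of excitations is
$$P(x)=\frac1N\sum_j\mathbb E\big[\rho(\sigma_j+x)\,\mathbf 1\{y_j<x\}\big].$$

### B. Main result

Write $\rho=\rho(\Sigma)$ and
$$\theta(\Sigma)=A\,g\,\rho(\Sigma).$$

**Theorem.** *Let $g\to0$ and $L\to\infty$ with $g\ln N\to\lambda$, for any $\lambda\in(0,\infty)$.*

*(a) For every load, every $t\in(0,\lambda)$ and $x=e^{-t/g}$,*
$$P(x)=\rho\,x^{\theta}+o(1)=\rho\,e^{-A\rho t}+o(1).$$

*(b) Let $\mathcal T_\Sigma$ be the Bienaymé–Galton–Watson tree in which the links from each individual to its children form a Poisson process of intensity $A\rho\, e^{-A\rho t}dt$ on $(0,\lambda)$. Let $f$ be a bounded function of finite marked trees, continuous in the marks. For any load interval $[\Sigma_1,\Sigma_2]$, in probability,*
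$$\frac1N\sum_{\text{avalanches}}f\ \longrightarrow\ \int_{\Sigma_1}^{\Sigma_2}\rho\,e^{-A\rho\lambda}\;\mathbb E f(\mathcal T_\Sigma)\,d\Sigma,\qquad \frac{\#\text{slips}}N\ \longrightarrow\ \int_{\Sigma_1}^{\Sigma_2}\rho\,d\Sigma .$$

*Sizes:* Since $e^{A\rho\lambda}\simeq N^\theta$, the branching ratio is $R=1-N^{-\theta}$ and the mean size is $N^\theta$. The size $S$ follows the Borel law [13],
$$\mathrm{Prob}(S)=\frac{(RS)^{S-1}e^{-RS}}{S!}.$$
For $N^\theta\gg1$, Stirling's formula turns this into $S^{-3/2}\exp(-S/2N^{2\theta})/\sqrt{2\pi}$. Thus $\tau=3/2$, and the cutoff scales as $L^{d_f}$ with $d_f=2d\theta$. These values satisfy the scaling relation $\tau=2-\frac{\theta}{1+\theta}\frac d{d_f}$ [1,4] to leading order in $\theta$.

*Distances:* The fraction of slips triggered from beyond a distance $r$, or by the load, is $r^{-d\theta}$.

*Stability:* Without depletion, the branching ratio would be $\theta\ln N$, which can be arbitrarily large. The dynamics keeps it below one at every load. It tends to one as $\lambda\to\infty$ wherever $\rho>0$.

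## III. Instability thresholds and stability

### A. Flow with scale

We first give the mechanism, without proof. Let $p(t)$ be the fraction of sites with gap below $e^{-t/g}$.

A slip that occurred a load $\alpha$ ago has unloaded $Ag/\alpha$ sites by more than $\alpha$. These sites have not yet regained their maximal stress. If slips occur at rate $q$ per site and per unit load, summing over ages gives $dp/dt=-Aqp$.

Links with marks below $t$ have branching ratio $A\rho\int_0^tp$. They amplify the direct effect of the load, so that $q=\rho p/(1-A\rho\int_0^tp)$. The solution is
$$q=\rho,\qquad p(t)=e^{-A\rho t}.$$
From now on $p(t)$ denotes this function. We must show that correlations and bursts of activity never drive the system away from this solution.

### B. Regular states

Fix a large integer $K$ and set
$$\eta=\frac{g\ln N}K,\qquad t_k=k\eta,\qquad \varepsilon_k=e^{-t_k/g},\qquad \Gamma=e^{\eta^2/g},\qquad v_k=\frac\Gamma{\varepsilon_k},$$
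$$\delta_k(\Sigma)=\eta^{1/2}\,e^{\,b_1(\Sigma+1)+b_2t_k}.$$
Constants $C$, $c$ and $O(\cdot)$ depend only on $d$, $\rho$, $\lambda$, $\Omega$ and the constant in (1). The parameters are chosen in this order:

1. $b_1$ and $b_2$ are large compared with these constants.
2. $K$ is so large that $\delta_{K+1}$ is small and $\delta_{k+2}\le2\delta_k$.
3. $g\to0$. The symbol $o(1)$ refers to this last limit.

Note that $\Gamma$ exceeds every power of $1/g$, and that $\varepsilon_k/\varepsilon_{k+1}\gg\Gamma^4$. Volumes and load intervals are rounded to the lattice and to multiples of $h$.

A state is *regular* if the following three conditions hold.

- **(R1)** $|\sigma_j-\Sigma|\le\delta_0$ for all $j$.
- **(R2)** For $1\le k\le K-1$ and $g\varepsilon_k\le\varepsilon\le\varepsilon_k/g$, in every cube of volume $v_k$, the fraction of sites with $y_j\le\varepsilon$ is within $\delta_k$ of $p(t_k)$.
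- **(R3)** The current avalanche has fewer than $g^{-2}$ slips.

All states at negative load are regular. A *move* is a load step or a slip. We stop the process after the first move that produces an irregular state.

**Proposition.** *The probability that the process is stopped tends to zero.*

Until Section VII, all statements concern the stopped process.

### C. Tools

*Kernel:* For $k\le K-2$, define the far kernel $G^k(z)=G(z)\chi(|z|\varepsilon_{k+1}^{1/d})$. Here $\chi$ is Lipschitz and increasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $k\ge K-1$, set $G^k=0$. We use four facts.

- **(K1)** Sums of $G$ or $G^k$ over centered balls are $O(1)$. The sum of $G_+$ over $r\le|z|<r'\le CL$ is $A\ln(r'/r)^d+O(1)$.
- **(K2)** $\#\{z:G_-(z)>x\}=(A+o(1))/x$ when $x\to0$ and $Nx\to\infty$.
- **(K3)** $\sum_j\min\{G_+(j-z),G_-(j-w)\}\le C$ for all $z,w$.
- **(K4)** $\|G^k*G^k\|_1\le C\ln N$.

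The first two follow from (1) by comparing sums with integrals.

For (K3), let $D=|z-w|$. The $O(D^d)$ sites within $2D$ of $z$ contribute $O(D^{-d})$ each. At the other sites the minimum is at most $|G(j-z)-G(j-w)|\le CD|j-z|^{-d-1}$.

For (K4), we bound $G^k*G^k(w)$ by $C|w|^{-d}$. In the region $|z|\le|w|/2$, write $G^k(w-z)=G^k(w)+O(|z||w|^{-d-1})$ and use (K1). Treat $|w-z|\le|w|/2$ in the same way, and bound the rest in absolute value.

*Averaging:* Suppose a set $F$ has density $q\pm\delta$ in every cube of a given size, and let $\varphi\ge0$. Then $\sum_F\varphi=(q\pm\delta)\sum\varphi$, up to the largest $\ell^1$ change of $\varphi$ under a translation within such a cube.

*Concentration:* Let $X_i$ be adapted variables with conditional means $\mu_i$. Each of the following bounds fails with probability at most $2e^{-1/g^2}$:
$$\sum X_i\le2\sum\mu_i+b\,g^{-2}\qquad\text{if }0\le X_i\le b, \tag{2}$$
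$$\Big|\sum X_i-\sum\mu_i\Big|\le g\sum\mu_i+g^{-3}\qquad\text{if the $X_i$ are conditionally Poisson.} \tag{3}$$
They follow from Markov's inequality for the supermartingales $\exp\sum(X_i-2\mu_i)/b$ and $\exp\sum(\pm gX_i-(e^{\pm g}-1)\mu_i)$.

We apply these bounds to at most $N^C$ sums. They therefore hold together with probability $1-o(1)$, and we work on this event. Given the past, the numbers of thresholds that a move activates at different sites are independent Poisson variables, so (3) applies to them.

## IV. Theoretical results: Branching

### A. Offspring of one slip

For $0\le i<K$, *window* $i$ consists of the displacements with $1/\varepsilon_i\le|z|^d<1/\varepsilon_{i+1}$. The last window has no upper limit. Let $R_{s,i}$ be the conditional mean number of children of a slip $s$ in window $i$, and put $R_i=p(t_i)-p(t_{i+1})$.

**Lemma 1.** *We have $R_{s,i}\le C\eta$ for all $i$, and $R_{s,i}\le R_i+C\eta\delta_i$ for $i\ge2$. In particular $\sum_iR_{s,i}\le1-c$.*

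*Proof.* A slip at $z$ gives site $j$ the kick $\kappa_j=gG(j-z)$. It raises $M_j$ by $(\kappa_j-y_j)_+$, through stresses that lie within $Cg$ of $\sigma_j$. By (R1),
$$R_{s,i}=(\rho+O(\delta_0))\sum_{j-z\,\in\text{ window }i}(\kappa_j-y_j)_+ ,$$
which is at most $C\eta$.

For $i\ge2$, only sites with $y_j\le\varepsilon_{i-1}$ contribute. Cubes of volume $v_{i-1}$ are much smaller than the distances in the window. Hence (R2), averaging and (K1) give
$$\sum_{j-z\,\in\text{ window }i}(\kappa_j)_+\mathbf 1\{y_j\le\varepsilon_{i-1}\}=A\eta\,\big(p(t_{i-1})+O(\delta_i)\big). \tag{4}$$
Also $R_i=A\rho\eta\,p(t_{i-1})+O(\eta^2)$, which gives the second bound. The total is at most $1-p(t_K)+C\delta_K\le1-c$. ∎

### B. Correlations within an avalanche

**Lemma 2.** *Let $X_z$ be the number of slips at $z$ in the next avalanche, and $S=\sum_zX_z$. Given the past,*
$$\mathbb EX_z\le Ch,\qquad \mathbb EX_zX_w\le Ch\big(\mathbf 1_{z=w}+g|z-w|^{-d}\big),\qquad \mathrm{Prob}(S\ge g^{-2})\le e^{-c/g^2}.$$

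*Proof.* The seeds have mean at most $Ch$ per site. The children of a slip at $z$ have means $\mu(j)\le Cg|j-z|^{-d}$, with total at most $1-c$. Reaching $m$ slips thus requires a Poisson variable of mean $1+(1-c)m$ to reach $m$. This gives the last bound.

Let $u(z)=2\,\mathbf 1_{z=0}+c_1g|z|^{-d+c_2g}$. We claim that for large constants $c_1,c_2$,
$$\mathbf 1_{z=w}+\sum_j\mu(j)\,u(j-w)\le u(z-w). \tag{5}$$
If $z=w$, the left side is $1+O(g)$. Otherwise put $D=|z-w|$, fix a small $\omega>0$, and split the sum into three parts.

- Sites within $\omega D$ of $z$ give at most $(1-c)(1-\omega)^{-d}u(z-w)\le(1-c/2)\,u(z-w)$.
- At the other sites within $2D$ of $w$ we have $\mu\le C_\omega gD^{-d}$. The sum of $u$ over them is at most $2+Cc_1(g+D^{c_2g}/c_2)$. They give at most $C_\omega(1/c_1+g+1/c_2)\,u(z-w)$.
- The remaining sites give $O(g)\,u(z-w)$.

This proves (5). Since $N^g$ is bounded, $u\le2\,\mathbf 1_{z=0}+Cg|z|^{-d}$ and $\sum u\le C$. Moreover $u*u\le C(\mathbf 1_{z=0}+g|z|^{-d})$.

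Let $U_w$ be the number of slips executed at $w$, plus the sum of $u(z-w)$ over the activated thresholds still waiting to slip. By (5), $U_w$ is a supermartingale during the avalanche. So $\mathbb EU_w\le Ch$. This bounds $\mathbb EX_w$, and also the mean number of activations at $w$.

At each slip, the conditional mean of $U_wU_{w'}$ increases by at most the Poisson covariance $\sum_j\mu(j)u(j-w)u(j-w')$. Summing over slips and adding the seeds gives
$$\mathbb EU_wU_{w'}\le Ch^2+Ch\,(u*u)(w-w').$$
The second bound follows because $h\le g/N$. ∎

Let $z_s$ be the position of slip $s$. For $\varphi\ge0$, Lemma 2 and Young's inequality give, over one avalanche,
$$\mathbb E\sum_s\varphi(z_s)\le Ch\|\varphi\|_1,\qquad \mathbb E\Big(\sum_s\varphi(z_s)\Big)^2\le Ch\|\varphi\|_2^2. \tag{6}$$
By (2), in any cube of volume $V$ and any load interval of length $a$,
$$\#\text{slips}\le C(Va+g^{-4}). \tag{7}$$
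Now sum (7) over dyadic shells. The kicks that a site receives during such an interval, from distances $V_1\le r^d\le V_2$, satisfy
$$\sum|\kappa|\le C\,a\,g\ln(2V_2/V_1)+Cg^{-3}/V_1. \tag{8}$$

### C. The upper bound is attained

**Lemma 3.** *Let $B$ be a cube of volume at least $1/\varepsilon_k$, with $B=\Lambda$ if $k=K$. Let $I$ be a load interval with $|B||I|\ge g^{-6}$. Then*
$$\sum_{s\text{ in }B\times I}\ \sum_{i<k}|R_{s,i}-R_i|\le C\delta_k|B||I| .$$

*Proof.* By (7) there are $O(|B||I|)$ slips, so windows $0$ and $1$ contribute $O(\eta)|B||I|$.

Let $y_j^\circ$ be the gap just before the load step, and let $\kappa'$ run over the earlier kicks on $j$ in the same avalanche. Then $y_j\le y_j^\circ+\sum\kappa'_-$. Therefore, in window $i\ge2$,
$$(\kappa-y_j)_+\ \ge\ \big[\kappa_+-\min(\kappa_+,y_j^\circ)\big]\mathbf 1\{y_j^\circ\le\varepsilon_{i-1}\}-\sum\min(\kappa_+,\kappa'_-).$$
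The term $\kappa_+\mathbf 1\{y_j^\circ\le\varepsilon_{i-1}\}$ is evaluated by (4). In view of Lemma 1, it remains to bound the two losses.

*First loss.* Fix $j$; only $O(|B|)$ sites are in range. The condition $y_j^\circ\le\varepsilon_{i-1}$ restricts the source to $|j-z|^d\le Ce^{2\eta/g}/y_j^\circ$. Over this region, $\sum_z\min(Cg|j-z|^{-d},y_j^\circ)\le C\eta$. By (6), the loss has conditional mean at most $C\eta h|B|$ per load step.

*Second loss.* By (K3), it is at most $CgS$ per slip. By Lemma 2, its conditional mean is at most $Cgh|B|$ per load step.

Both losses are $O(g^{-3})$ per avalanche, so (2) completes the proof. ∎

## V. Theoretical results: Plastic flow

Let $\Phi_j^k=g\,(G^k*n)(j)$ be the far-field stress.

**Lemma 4.** *Let $1\le k\le K-1$. During any completed load interval of length $\varepsilon_k$,*

*(i) every cube of volume $v_k$ has $(\rho+O(\delta_k))\Gamma$ slips;*

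*(ii) every $\Phi_j^k$ changes by $O(\delta_k)\varepsilon_k$.*

Combining (ii) with (8), over any stretch of the history that spans a load $a$,
$$|\Delta\Phi^k_j|\le C\delta_k\,a+C\varepsilon_k. \tag{9}$$

*Proof.* We use downward induction on $k$, starting from $\Phi^K=0$. Fix an interval $I$ and a cube $B$. Let $q\Gamma$ be the number of slips in $B\times I$; by (7), $q=O(1)$. By (3), this number equals the sum of the conditional mean numbers of activations in $B$, up to $o(\Gamma)$. Call a kick *near* if $r^d<1/\varepsilon_{k-1}$.

*Near kicks:* By (7), only $o(\Gamma)$ slips lie within near distance of the boundary of $B$. By Lemma 3, near kicks therefore contribute
$$\big(1-p(t_{k-1})\big)\,q\Gamma+O(\delta_k)\Gamma .$$

*Other moves:* These contribute $\rho+O(\delta_0)$ times the total increase of the $M_j$ that they cause. They consist of the load, the far field $\Phi^{k+1}$, and an intermediate field.

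The intermediate field spans a bounded number of windows. Its total variation, summed over $j\in B$, is $O(\eta)\Gamma$. This follows from (7) for $r^d\le v_k$ and from (8) for $r^d>v_k$. We may thus drop it, at a cost $O(\eta)\Gamma$.

Only $o(v_k)$ sites of $B$ receive a near kick during $I$. By (8), the load and the far field move each of them by $O(\varepsilon_k)$, so these sites contribute $o(\Gamma)$.

At the other sites, the stress follows $\Sigma+\Phi_j^{k+1}$. By (9) at level $k+1$, this path never falls by more than $C\varepsilon_{k+1}=o(\varepsilon_k)$, and its total increase lies in $[\varepsilon_k/2,2\varepsilon_k]$. By (8), the increase equals $\varepsilon_k(1+\phi+O(\eta))$. Here $\phi\,\varepsilon_k$ is the change of $\Phi^k$ at the center of $B$; across $B$ this change varies by $o(\varepsilon_k)$, by (1) and (7).

If the initial gap is at most $g\varepsilon_k$, then $M_j$ gains this whole increase, up to $o(\varepsilon_k)$. If the gap exceeds $\varepsilon_k/g$, it gains nothing. By (R2), the first class has density $p(t_k)+O(\delta_k)$, and the sites in between have density $O(\delta_k)$.

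*Balance:* Adding the two contributions,
$$p(t_{k-1})\,q=\rho\,p(t_k)(1+\phi)+O(\delta_k).$$
Since $p\ge c$ and $p(t_k)/p(t_{k-1})=1+O(\eta)$, we get $q=\rho(1+\phi)+O(\delta_k)$.

*Elastic feedback:* Regard $q$ and $\phi$ as functions of the center of $B$. The kernel $G^k$ varies slowly on the scale of $B$, so $\phi=gG^k*q+o(1)$. By (K1), this is $gG^k*(q-\rho)+o(1)$. Therefore
$$q-\rho=\rho g\,G^k*(q-\rho)+O(\delta_k).$$
Substitute this equation into itself once, using $g\|G^k\|_1\le C$:
$$q-\rho=\rho^2g^2\,G^k*G^k*(q-\rho)+O(\delta_k).$$
By (K4), the first term is $O(g^2\ln N)=o(1)$. This proves (i), and then $\phi=O(\delta_k)$ proves (ii).

The induction hypothesis entered only through $C\delta_{k+1}\le1/2$, so the constants do not depend on $k$. ∎

The change of sign of the kernel is essential here. For a positive kernel, $\|G*G\|_1$ would be of order $\ln^2N$.

## VI. Theoretical results: Pseudo-gap

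**Lemma 5.** *Let $0\le k\le K-2$ and $g^2\varepsilon_{k+1}\le\varepsilon\le g^{-2}\varepsilon_{k+1}$. After any completed load step, in every cube $B$ of volume $v_{k+1}$, the fraction of sites with $y_j\le\varepsilon$ is within $(1+C\eta)\delta_k$ of $p(t_{k+1})$.*

### A. Which sites have a small gap

We look back over a load $\Delta=\varepsilon_k$. If $k=0$, we look back over the whole history, so $\Delta=\Sigma+1$. Put $\varepsilon_*=g^2\varepsilon_{k+1}$. The *age* $\alpha$ of a moment is $\varepsilon_*$ plus the load added since that moment. A slip of age $\alpha$ at $z$ is *visible* from $j$ if $|j-z|^d\le g^{-4}/\alpha$.

Let $Z_j$ be the stress gained by $j$ since a moment of age $\alpha$, and let $V_j$ be the part due to visible kicks. Bound the far field $\Phi^{k+2}$ by (9). Bound the other invisible kicks by (8), with $V_1=g^{-4}/\alpha$ and $V_2=C/\varepsilon_{k+3}$. This gives
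$$|Z_j-(\alpha-\varepsilon_*)-V_j|\le\beta\alpha,\qquad\beta=C\delta_{k+2}. \tag{10}$$
Let $y_j^0$ be the gap at the start of the stretch. The present gap is
$$y_j=\max\Big\{y_j^0-Z_j(\text{start}),\ \max_{\text{moments}}(-Z_j)\Big\}. \tag{11}$$
Put $F^-=\{j:y_j^0\le g\Delta\}$ and $F^+=\{j:y_j^0\le\Delta/g\}$. For $k\ge1$, (R2) shows that both sets have density within $\delta_k+o(1)$ of $p(t_k)$ in cubes of volume $v_k$. For $k=0$, $F^-=\Lambda$.

Consider an avalanche of age $\alpha$. Let $T$ be the sum of the absolute values of its visible kicks on $j$, and $T^-$ the sum of their negative parts. We say that the avalanche

- *touches* $j$ if $T>\alpha/2$;
- *weakly hits* $j$ if $T^->(1-3\beta)\alpha$;
- *strongly hits* $j$ if its net visible kick is below $-(1+3\beta)\alpha$.

Ages in $[\Gamma\varepsilon_{k+1},\ \varepsilon_k/\Gamma^2]$ are called *central*. The joint effect of different avalanches is measured by
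$$\Pi_j=\sum_{\text{pairs}}\frac{\min(T,\alpha)\min(T',\alpha)}{\alpha^2},$$
where $T,\alpha$ refer to the older avalanche of the pair and $T'$ to the younger one.

**(i)** *If $j\in F^-$, $\Pi_j<\beta/4$ and $j$ is never weakly hit, then $y_j\le\varepsilon_*$.*

Suppose the $T^-$ of the avalanches of age at most $\alpha$ summed to more than $(1-2\beta)\alpha$. Each is at most $(1-3\beta)\alpha$. Their pairwise products would then sum to at least $\frac12(1-2\beta)\alpha\cdot\beta\alpha\ge\beta\alpha^2/4$, forcing $\Pi_j\ge\beta/4$. Hence $V_j\ge-(1-2\beta)\alpha$ at every moment. Then (10) gives $Z_j\ge\beta\alpha-\varepsilon_*$, and (11) gives the claim.

**(ii)** *If $\Pi_j<\beta/4$ and $j$ is strongly hit at a central age, then $y_j>g^{-2}\varepsilon_{k+1}$.*

If the hit has age $\alpha$, the younger avalanches have $\sum T'<\beta\alpha$, since otherwise $\Pi_j\ge\beta$. At the moment just before the hit, (10) then gives $Z_j\le-\beta\alpha$.

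**(iii)** *For $k\ge1$, all but $o(|B|)$ sites of $B\setminus F^+$ have $y_j>g^{-2}\varepsilon_{k+1}$.*

By (7), the visible kicks on $B$ have total absolute value $O(\Delta|B|)$. So $V_j(\text{start})\le\Delta/2g$ for all but $O(g|B|)$ sites. For these, (10) and (11) give $y_j\ge\Delta/4g$.

### B. Rare events

An avalanche is visible from at most $Cg^{-8}/\varepsilon_{k+1}$ sites, whereas $|B|=\Gamma/\varepsilon_{k+1}$. The additive error in (2) is therefore $o(|B|)$ in every application below.

*Touches:* Apply the second bound of (6) with $\varphi(z)=\min\{1,2g|G(j-z)|/\alpha\}$. A load step of age $\alpha$ touches $j$ with conditional probability at most $Cgh/\alpha$. Summing over load steps and using (2), the number of touches in $B$ is $O(\eta)|B|$. For $k\ge1$, only $O(\eta^2)|B|$ of them have non-central ages.

Touches of a site that was already touched have total conditional mean at most $C\eta$ times the number of touches. So there are $O(\eta^2)|B|$ of them.

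*Pairs:* For a load step of age $\alpha'\le\alpha$, (6) gives
$$\mathbb E\min(T',\alpha)\le Chg\ln\frac{\alpha}{g^5\alpha'}. \tag{12}$$
Taking $\alpha'=\alpha$ and using (2),
$$\sum_{j\in B}\ \sum_{\text{avalanches}}\frac{\min(T,\alpha)}{\alpha}\le C|B|\ln(1/g).$$
The sum of (12) over the steps younger than $\alpha$ is at most $Cg\alpha\ln(1/g)$. Now apply (2) to the increments of $\Pi_j$, capped at $1$ and summed over $j$:
$$\sum_{j\in B}\min(1,\Pi_j)\le Cg\ln^2(1/g)\,|B|+o(|B|).$$
So only $o(|B|)$ sites have $\Pi_j\ge\beta/4$.

For $k=0$, statement (i) now shows that the fraction in Lemma 5 is $1-O(\eta)$. Since $p(t_1)=1-O(\eta)$, this case is proved. From here on $k\ge1$.

### C. Counting the hits

Consider an avalanche of central age $\alpha$. Put $r=\alpha^{-1/d}$, $r_0=g^{2d+4}r$ and $r_1=g^{-4/d}r$, so that $r_1$ is the radius of visibility. Call a slip *clean* if no other slip of its avalanche lies at a distance between $r_0$ and $3r_1$. The slips within $r_0$ of a clean slip form a *cluster*. Distinct clusters are disjoint, and a site that sees a slip of a cluster sees no slip of that avalanche outside the cluster.

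*Unclean slips:* By Lemma 2, the mean number of unclean slips in or next to $B$ is at most $Ch|B|\,g\ln(1/g)$ per load step. By (2), the sum of $g/\alpha$ over them is $O(g\ln(1/g))|B|$.

A touched site that sees no cluster satisfies $\sum\min(1,2|\kappa|/\alpha)\ge1$, where the sum runs over visible unclean slips. Each unclean slip therefore accounts for at most $C(g/\alpha)\ln(1/g)$ such touches. Their total is $o(|B|)$.

*Boundary:* By (7), slips within $2r_1$ of the boundary of $B$ also account for only $o(|B|)$ touches, and for $o(|B|)$ in the sum of $g/\alpha$.

*Clusters:* Take a cluster of $m\le g^{-2}$ slips around $z$. It touches no site beyond $r_1/2$. Only $o(g/\alpha)$ sites lie within $g^2r$ of $z$. At the sites in between, (1) shows that each kick equals $gG(j-z)+O(g^3\alpha)$, and this remains true if $j$ is shifted within a cube of volume $v_k\ll r_0^d$.

So the sets of weakly and of strongly hit sites both lie between the two sets
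$$\{j:\ g\,m\,G_-(j-z)>(1\pm5\beta)\alpha\},$$
even after such shifts, apart from $o(g/\alpha)$ sites. By (K2) and averaging, the cluster hits
$$\big(p(t_k)+O(\delta_k)\big)\,\frac{Agm}{\alpha}$$
sites of $F^\pm$, in either sense. This count is linear in $m$, so it does not depend on how the slips are grouped into clusters.

*Total:* By Lemma 4(i) at level $k+1$, the sum of $g/\alpha$ over the slips of central age in $B$ is $(\rho+O(\delta_k))(\eta-3\eta^2)|B|$. The number of central hits in $F^\pm\cap B$, weak or strong, is thus
$$\big(A\rho\eta\,p(t_k)+O(\eta\delta_k)\big)|B| .$$

Statement (i) now bounds the fraction in Lemma 5 from below, and (ii) and (iii) bound it from above. Non-central and repeated hits change these bounds by $O(\eta^2)$. The fraction is therefore within $(1+C\eta)\delta_k$ of $p(t_k)(1-A\rho\eta)$, which equals $p(t_{k+1})+O(\eta^2)$. This proves Lemma 5. ∎

## VII. Theoretical results: Avalanches

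### A. Proof of the Proposition

We show that, with probability $1-o(1)$, no move can violate any of the three conditions.

*Condition (R3):* By Lemma 2, it fails with probability at most $CN^3e^{-c/g^2}\to0$.

*Condition (R2):* Since the last completed load step, there have been one load step and at most $g^{-2}$ slips. These moves change the gap by less than $g\varepsilon_{k+1}/2$, except at $O(g^{-4}/\varepsilon_{k+1})=o(v_{k+1})$ sites. By Lemma 5, the error in (R2) at level $k+1$ is at most $(1+C\eta)\delta_k+o(1)$. This is less than $\delta_{k+1}=e^{b_2\eta}\delta_k$ once $b_2>C$.

*Condition (R1):* Write $\sigma_j-\Sigma=g(G-G^1)*n+\Phi^1_j$. Let $Y_z$ be the total number of thresholds at $z$. The first term is bounded by $gW_j$, where
$$W_j=\sum_{|j-z|^d\le2^d/\varepsilon_2}|G(j-z)|\,Y_z .$$
The $Y_z$ are independent Poisson variables, so $\mathbb Ee^{bW_j}\le\exp(C_b+Cb\eta/g)$ for every fixed $b$. Taking $b$ large, we find $gW_j\le2C\eta$ for all $j$, with probability $1-o(1)$.

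For the second term, Lemma 4(ii) and (8) give
$$|\Phi_j^1|\le C\int_{-1}^\Sigma\delta_1\,d\Sigma'+o(1)\le\frac{2C}{b_1}\,\delta_0+o(1).$$
The sum of the two terms is less than $\delta_0$ if $b_1$ is large and $\eta$ is small. ∎

### B. Proof of the Theorem

Put $\delta=\delta_K(\Sigma_*)$, which tends to zero as $K\to\infty$.

For (a), choose $k$ with $t_k\le t\le t_{k+1}$. By (R2), the fraction of sites with $y_j<x$ lies between $p(t_{k+1})-\delta$ and $p(t_k)+\delta$. By (R1), $\rho(\sigma_j+x)=\rho+O(\delta)$. Now let $g\to0$, and then $K\to\infty$.

For (b), Lemma 4(i) shows that a fixed load interval $I$ contains $N\int_I(\rho+O(\delta))$ slips. By (3) and Lemma 3 with $B=\Lambda$, the number of them that have a parent is $N\int_I\big(\rho\,(1-p(t_K))+O(\delta)\big)$. The others are seeds. The number of avalanches is therefore
$$N\int_I\big(\rho\,e^{-A\rho\lambda}+O(\delta)\big)\,d\Sigma . \tag{13}$$

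Next, couple the numbers of children of each slip in the $K$ windows with fresh independent Poisson variables of means $R_i$. The coupling fails with conditional probability at most $\sum_i|R_{s,i}-R_i|$. By Lemma 3 and (2), it fails for only $O(\delta)N$ slips. Hence all but $O(\delta)N$ avalanches coincide with independent copies of $\mathcal T_\Sigma$, when marks are recorded only by window.

These trees are uniformly subcritical, so large ones are rare. On trees of bounded size, $f$ is uniformly continuous in the marks. Rounding the marks therefore costs an error that vanishes as $K\to\infty$. Finally, apply the law of large numbers and (13) on a fine partition of $[\Sigma_1,\Sigma_2]$, and let $K\to\infty$. ∎

## VIII. Conclusion and open questions

We have derived the pseudo-gap and the avalanches from the dynamics of a finite-dimensional solid. The unloading lobes of the Eshelby kernel remove weak spots at the same rate, scale by scale, as its loading lobes generate offspring. This balance holds the branching ratio at $1-N^{-\theta}$, and it makes $\theta$ proportional to the plastic compliance $g\rho$. Three questions remain.

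*Fixed coupling:* The theorem covers an arbitrarily large depletion of $P(x)$, but it takes $g\to0$ together with $N\to\infty$. It identifies the exponents to leading order in $g$. It does not prove a power law as $N\to\infty$ at fixed $g$. That would require control of rare regions in which the branching ratio exceeds one.

*The plateau:* By (13), avalanches start at a rate $\rho N^{-\theta}$ per site, which plays the role of $P(0)$. Simulations show such a size-dependent plateau [14,15]. Its exponent equals $\theta$ at our order, and the first difference between the two remains to be computed.

*Approach to failure:* Our slips all have the same size and direction, and the compliance is small. Near the yield stress of a strongly coupled material the compliance diverges, and the measured two-dimensional exponents depart from mean-field values [4,6]. An expansion to second order in $g$ would show how this departure begins.
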